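# A short proof of the Krall–Hahn theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durán and de la Iglesia proved that certain determinants of Hahn and dual Hahn polynomials are orthogonal with respect to a Christoffel transform of the Hahn weight. They also proved that these determinants are eigenfunctions of a difference operator of an explicit order. We give a short proof of both statements. The operator comes from a dimension count, and its order comes from counting pairs of integers. The orthogonality follows from partial fractions and one three-term recurrence.

## 1. Introduction

### 1.1. Statements

Let $N$ be a positive integer and let $a,b$ be real. Write $Sp(x)=p(x+1)$, $\Delta=S-1$ and $\nabla=1-S^{-1}$. Put

$$
w(x)=w_{a,b,N}(x)=\frac{\Gamma(N+b+1-x)\,\Gamma(a+1+x)}{\Gamma(N+1-x)\,\Gamma(1+x)} .
$$

For $a,b\notin\{-1,-2,\dots\}$, the Hahn weight $\rho_{a,b,N}$ equals $N!\,w$ on $\{0,\dots,N\}$ and $0$ elsewhere on $\mathbb Z$. For a quartet $\mathcal F=(F_1,\dots,F_4)$ of finite, possibly empty, sets of positive integers, put

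$$
W(x)=\prod_{f\in F_1}(N+b+1+f-x)\prod_{f\in F_2}(x+a+1+f)\prod_{f\in F_3}(N-f-x)\prod_{f\in F_4}(x-f),
$$

$$
\rho^{\mathcal F}_{a,b,N}=W\rho_{a,b,N},\qquad g(\mathcal F)=\sum_{i=1}^4\Big(\sum_{f\in F_i}f-\binom{|F_i|}{2}\Big).
$$

An operator $\sum_{l=-r}^r t_l(x)S^l$ with polynomial coefficients has *genre* $(-r,r)$, and order $2r$, if $t_r\ne0$ and $t_{-r}\ne0$.

**Theorem A.** *Let $a,b\notin\{-1,-2,\dots\}$ and $\mu=\rho^{\mathcal F}_{a,b,N}$. For every integer $r\ge g(\mathcal F)+1$ there are an operator $L$ of genre $(-r,r)$ and a polynomial $\lambda$ of degree $2r$ with the following property. If $q_0,\dots,q_\nu$, with $\deg q_n=n$, are orthogonal with nonzero norms with respect to $\mu$, then $Lq_n=\lambda(n)q_n$ for $0\le n\le\nu$.*

The case $r=g(\mathcal F)+1$ is Durán's conjecture [2, Conjecture 5], as formulated in [6].

The main theorem of [6] also gives the polynomials explicitly, in a shifted parametrization. Fix $\mathcal F$ and integers $h_1,h_2,h_3\ge1$. Put $h_4=1$ and $k_i=\max F_i+h_i$, where $\max\emptyset=-1$. Define

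$$
U_i=\{0,\dots,k_i-1\}\setminus\{f-1:f\in F_i\}\quad(i=1,2,3),
$$

$$
U_4=\{0,\dots,k_4-1\}\setminus\{k_4-1-f:f\in F_4\}.
$$

These are the sets $J_{h_i}(F_i)$ and $I(F_4)$ of [6]. Let

$$
m=\sum_i|U_i|,\qquad \nu=N+|U_3|+|U_4|,
$$

$$
\tilde a=a-k_2-k_4,\qquad \tilde b=b-k_1-k_3,\qquad \tilde N=N+k_3+k_4,
$$

and

$$
\begin{aligned}
\tilde\rho(x)={}&\prod_{f\in F_1}(N+b+1-f-x)\prod_{f\in F_2}(x+a+1-f)\\
&\times\prod_{f\in F_3}(N+f-x)\prod_{f\in F_4}(x+k_4-f)\cdot\rho_{\tilde a,\tilde b,\tilde N}(x+k_4).
\end{aligned}
$$

The Hahn polynomials are

$$
p_n(x)=\sum_{j=0}^n\frac{(-x)_j\,(N-n+1)_{n-j}\,(a+b+1)_{n+j}}{(a+b+N+2)_n\,(a+1)_j\,(n-j)!\,j!},
$$

with $p_n=0$ for $n<0$. We also use the dual Hahn polynomials

$$
Z_{i,u}(n)={}_3F_2(-u,\;n+1,\;-n-a-b;\ \alpha_i,\ \beta_i;\ 1)
$$

and the following data. The last column is needed only in Section 3.

| $i$ | $\alpha_i$ | $\beta_i$ | $\varepsilon_i(n)$ | $y_{i,u}$ |
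|---|---|---|---|---|
| 1 | $1-b$ | $-a-b-N$ | $\dfrac{N+1-n}{n+a+b+N+1}$ | $N+b-u$ |
| 2 | $1-a$ | $-a-b-N$ | $\varepsilon_1(n)\,\varepsilon_4(n)$ | $-a+u$ |
| 3 | $1-b$ | $N+2$ | $1$ | $N+1+u$ |
| 4 | $1-a$ | $N+2$ | $-\dfrac{n+b}{n+a}$ | $-1-u$ |

Define

$$
q_n(x)=\det\begin{pmatrix}(-1)^j\,p_{n-j}(x)\\[2pt] Z_{i,u}(n-j)\prod_{t=n-m+1}^{n-j}\varepsilon_i(t)\end{pmatrix}. \tag{1}
$$

The columns are indexed by $j=0,\dots,m$. Below the first row there is one row for each pair $(i,u)$ with $u\in U_i$. Let $\Omega(n)$ be the minor obtained by deleting the first row and first column. As in [6], the entries are understood to be finite; under the hypothesis below this is automatic unless $a$ is an integer.

**Theorem B** ([6, Theorem 6.2]). *Suppose that $\tilde a,\tilde b,\tilde a+\tilde b\notin\{-1,-2,\dots\}$ and that $\Omega(n)\neq0$ for $0\le n\le\nu$. Then:*

1. *The polynomials $q_0,\dots,q_\nu$ are orthogonal, with nonzero norms, with respect to $\tilde\rho$.*
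2. *They are eigenfunctions of an operator of genre $(-r,r)$, where*

$$
r=\sum_{f\in F_4}f-\sum_{i=1}^3\sum_{f\in F_i}f-\sum_{i=1}^4\binom{|F_i|}{2}+\sum_{i=1}^3|F_i|\,k_i+1. \tag{2}
$$

Three remarks match this statement with the one in [6].

- Our condition on $\tilde a,\tilde b$ is exactly the first parameter condition there. That paper also assumes $\Omega(\nu+1)\ne0$, and it excludes positive integer values of $a$ or $b$ when the relevant $F_i$ are nonempty. We do not use these extra assumptions.
- The dual Hahn entries in [6] are $(\beta_i)_uZ_{i,u}$. The parameter condition gives $(\alpha_i)_u(\beta_i)_u\neq0$ for $u<k_i$, so we have only rescaled rows by nonzero constants.
- We index the columns as in the general definition [6, Theorem 3.1]. In the arXiv display of Theorem 6.2, the column index of the lower rows is misprinted by one.

### 1.2. Previous work

The only earlier proof of Theorem B that I know is that of [6], which rests on Durán's $\mathcal D$-operators [3]. It needs:

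- a general construction of eigenoperators from a Casorati determinant and its minors;
- the divisibility properties and exact degree of that determinant;
- degree bounds for sums of its minors;
- their behaviour under a reflection;
- three summation identities and an orthogonality criterion.

For most of these steps, [6] refers to analogous arguments in [4] and [5].

The sequel [7] uses the same method to find operators of lower order for symmetric weights. Iliev [8] constructs related extensions of the Askey–Wilson polynomials. Odake [10] obtains Krall-type polynomials by dualizing multi-indexed ($q$-)Racah polynomials, which are again built from Casorati determinants.

### 1.3. What is new

The contribution of this paper is the proof. Theorem A, and hence Theorem B(2), is proved by linear algebra from the weight alone. The argument uses no $\mathcal D$-operators, no determinants and no Hahn polynomials. It therefore gives the conjecture with no hypothesis on $\Omega$ or on $a+b$. The operator is obtained from a finite linear system and one commutator, in place of the $\mathcal D$-operator formula of [6].

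For Theorem B(1) we keep the idea from [5, 6] of viewing $\tilde\rho$ as the Hahn weight divided by a polynomial. We derive the required identities from a single recurrence in the position of the pole. The only results we quote are the classical formulas listed in Section 3.1.

Two ideas in Section 2 have precedents. Durán [2] looked for the operator among those that are symmetric for the weight. Casper and Yakimov [1] counted symmetric operators in a filtered algebra for a different purpose, namely to find differential operators commuting with integral operators.

## 2. Proof of Theorem A

Put

$$
B(x)=(x+a+1)(x-N),\qquad D(x)=x(x-N-b-1).
$$

Directly from the definition of $w$,

$$
w(x)B(x)=w(x+1)D(x+1). \tag{3}
$$

Since $B(N)=D(0)=0$, the weight $\rho_{a,b,N}$ satisfies the same identity on all of $\mathbb Z$. Write $g=g(\mathcal F)$, $\varphi=Ww$ and $\langle p,q\rangle=\sum_{x\in\mathbb Z}\mu(x)p(x)q(x)$.

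### 2.1. An algebra closed under adjoints

Let $F_i^c=\{0,1,2,\dots\}\setminus F_i$, and set

$$
M_1=N+b+1+F_1^c,\qquad M_2=-a-1-F_2^c,\qquad M_3=N-F_3^c,\qquad M_4=F_4^c .
$$

These are four arithmetic progressions with some points deleted, one for each linear factor of $W$. For $l\in\mathbb Z$ define the polynomial

$$
d_l(x)=\prod_{i=1}^4\ \prod_{y\in M_i,\ y+l\notin M_i}(x-y).
$$

In particular $d_0=1$.

**Lemma 1.**

(a) *For $l\ge0$ we have $\deg d_l=2l+\delta_l$, where $\delta_l\ge0$ and $\sum_{l\ge0}\delta_l=g$.*

(b) *For all $k,l\in\mathbb Z$, the polynomial $d_{k+l}(x)$ divides $d_k(x)\,d_l(x+k)$.*

(c) *We have $\varphi(x)d_l(x)=\varphi(x+l)d_{-l}(x+l)$. The same identity holds on $\mathbb Z$ with $\mu$ in place of $\varphi$.*

*Proof.* (a) Let $\delta_l$ be the number of triples $(i,c,f)$ with $c\in F_i^c$, $f\in F_i$ and $f-c=l$. The $j$-th smallest element $f$ of $F_i$ exceeds exactly $f-(j-1)$ elements of $F_i^c$. Hence $\sum_{l\ge 0}\delta_l=g$.

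For $i=1,4$, the set $M_i$ contributes $|(F_i^c+l)\setminus F_i^c|$ factors to $d_l$. This is the number of triples with that $i$. For $i=2,3$, it contributes

$$
|F_i^c\setminus(F_i^c+l)|=l+|(F_i^c+l)\setminus F_i^c|
$$

factors. The equality follows by counting the elements of $F_i^c$ and of $F_i^c+l$ below a large bound.

(b) Let $y\in M_i$ and $y+k+l\notin M_i$. If $y+k\notin M_i$, then $M_i$ contributes the factor $x-y$ to $d_k(x)$. Otherwise it contributes that factor to $d_l(x+k)$.

(c) The identities for $l$ and $-l$ are equivalent, so let $l>0$. Write $d^0_l$ for $d_l$ when all the $F_i$ are empty. Then

$$
d_l^0(x)=B(x)\cdots B(x+l-1),\qquad d^0_{-l}(x+l)=D(x+1)\cdots D(x+l),
$$

and in this case both claims follow by iterating (3).

In general,

$$
\frac{d_l(x)}{d_{-l}(x+l)}=\prod_i\prod_y(x-y)^{\mathbf 1_{M_i}(y)-\mathbf 1_{M_i}(y+l)} .
$$

Deleting a point $z$ from $M_i$ multiplies this expression by $(x+l-z)/(x-z)$. Hence

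$$
\frac{W(x)\,d_l(x)}{d_l^0(x)}=\frac{W(x+l)\,d_{-l}(x+l)}{d_{-l}^0(x+l)} .
$$

The left side is a polynomial. Indeed, a point of the $i$-th progression that contributes to $d_l^0$ has either been deleted, and so contributes to $W$, or still contributes to $d_l$. Multiplying the identities of the empty case by this polynomial proves both claims. ∎

On difference operators with rational coefficients, define the formal adjoint by linearity and

$$
(tS^l)^*=\varphi^{-1}\circ S^{-l}\circ t\varphi .
$$

This is an involution that reverses products. By Lemma 1(b),

$$
\mathcal A=\bigoplus_{l\in\mathbb Z}\mathbb R[x]\,d_l(x)\,S^l
$$

is an algebra. By Lemma 1(c), for every polynomial $v$,

$$
\big(v(x)\,d_l(x)\,S^l\big)^*=v(x-l)\,d_{-l}(x)\,S^{-l}. \tag{4}
$$

So $\mathcal A^*=\mathcal A$. Lemma 1(c) for $\mu$ and a shift of the summation variable give

$$
\langle Ap,q\rangle=\langle p,A^*q\rangle\qquad(A\in\mathcal A). \tag{5}
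$$

### 2.2. The type of a self-adjoint operator

The degree of a rational function means its order of growth at infinity, with $\deg 0=-\infty$. By (3), the ratio $\varphi(x-1)/\varphi(x)$ is rational and equals $1-\gamma/x+O(x^{-2})$ for some constant $\gamma$. Put

$$
\partial=-\Delta^*=1-\frac{\varphi(x-1)}{\varphi(x)}\,S^{-1}.
$$

For rational $c$, the operator $\partial^jc\,\Delta^j$ is self-adjoint. Its highest term is $cS^j$, and all its coefficients have degree at most $\deg c$.

A self-adjoint operator with no $S^j$ term has no $S^{-j}$ term. So by repeatedly subtracting off the highest term, we can write every self-adjoint $A=\sum_{|l|\le s}t_lS^l$ uniquely as

$$
A=\sum_{j=0}^s\partial^jc_j\,\Delta^j,\qquad c_s=t_s,\qquad \deg c_j\le\max_{l\ge0}\deg t_l . \tag{6}
$$

The rational functions $c_j$ depend linearly on $A$. For $A\ne0$, define the *type* of $A$ to be the lexicographically largest of the pairs $(\deg c_j-2j,\ j)$.

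**Lemma 2.** *Let $A\in\mathcal A$ be nonzero and self-adjoint, of type $(e,j)$.*

(a) *There is a polynomial $\chi_A$ of degree exactly $2j$ such that $Ax^n=\chi_A(n)\,x^{n+e}+O(x^{n+e-1})$ for all $n\ge0$.*

(b) *We have $e\ge0$. If $e=0$, then $A$ has genre $(-j,j)$.*

*Proof.* (a) Take a rational function $\kappa x^k+O(x^{k-1})$. The operator $\Delta$ sends it to $k\kappa x^{k-1}+O(x^{k-2})$, and $\partial$ sends it to $(k+\gamma)\kappa x^{k-1}+O(x^{k-2})$.

So if $c_i\neq0$, the expansion of $\partial^ic_i\Delta^ix^n$ starts at the power $x^{n+\deg c_i-2i}$. The coefficient of that power is a polynomial in $n$ of degree exactly $2i$. These degrees are distinct, so summing over $i$ gives (a).

(b) Let $t_sS^s$ be the highest nonzero term of $A$. Since $d_s$ divides $t_s=c_s$, we have $\deg c_s\ge2s$. Hence $(e,j)\ge(0,s)$, while $j\le s$. So $e\ge 0$, and $e=0$ forces $j=s$. Finally, $t_{-s}\neq0$ by (4). ∎

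### 2.3. The dimension count

Fix $r\ge g+1$. By (4), a self-adjoint element $\sum_{|l|\le r}t_lS^l$ of $\mathcal A$ is determined by $t_0,\dots,t_r$, and each of these can be any polynomial multiple of the corresponding $d_l$. The elements with $\deg t_l\le2r+1$ for $0\le l\le r$ therefore form a space of dimension at least

$$
\sum_{l=0}^r(2r+2-2l-\delta_l).
$$

On this space $\deg c_j\le 2r+1$, by (6). Requiring $\deg c_j\le2j+1$ imposes $2r-2j$ linear conditions on the expansion of $c_j$ at infinity. Let $V$ be the subspace on which this holds for all $j=0,\dots,r$. By Lemma 1(a),

$$
\dim V\ \ge\ \sum_{l=0}^r(2-\delta_l)\ \ge\ 2r+2-g\ \ge\ r+3 .
$$

If two operators have the same type, subtracting a suitable multiple of one from the other gives zero or lowers the type. So $V$ has a basis whose elements have distinct types, and at least $r+3$ types occur in $V$.

By Lemma 2(b), these types lie in $\{0,1\}\times\{0,\dots,r\}$. Split this set into the $r+1$ pairs

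$$
\{(0,s),\ (1,r-s)\},\qquad 0\le s\le r.
$$

At least two pairs occur in full. Hence, for some $s\ge1$, the space $V$ contains an operator $T$ of type $(0,s)$ and an operator $A$ of type $(1,r-s)$.

### 2.4. The operator

Let $C=TA-AT\in\mathcal A$. Then $C^*=-C$. By Lemma 2(a),

$$
Cx^n=\chi(n)\,x^{n+1}+O(x^n),\qquad \chi(n)=\chi_A(n)\big(\chi_T(n+1)-\chi_T(n)\big).
$$

The polynomial $\chi$ has degree $2(r-s)+(2s-1)=2r-1$.

Write $C=\sum_l v_lS^l$. From $C^*=-C$ we get $v_0=0$ and $(v_lS^l)^*=-v_{-l}S^{-l}$. Therefore

$$
L=\sum_{l\ne0}\frac{v_l(x)}{l}\,(S^l-1)
$$

is a self-adjoint element of $\mathcal A$. It satisfies $L1=0$ and $L(xp)=x\,Lp+Cp$. By induction on $n$,

$$
Lx^n=\lambda(n)\,x^n+O(x^{n-1}),\qquad \lambda(n)=\sum_{k=0}^{n-1}\chi(k).
$$

The polynomial $\lambda$ has degree $2r$. By Lemma 2(a), $L$ must have type $(0,r)$. By Lemma 2(b), it has genre $(-r,r)$.

Now let $q_0,\dots,q_\nu$ be as in Theorem A. The polynomial $Lq_n-\lambda(n)q_n$ has degree less than $n$. It is orthogonal to $q_k$ for every $k<n$, because (5) gives $\langle Lq_n,q_k\rangle=\langle q_n,Lq_k\rangle=0$. Since the $q_k$ have nonzero norms, this polynomial is zero. ∎

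## 3. Proof of Theorem B

Put $\tilde F_i=\{k_i-f:f\in F_i\}$ for $i\le3$, and $\tilde F_4=F_4$. These are sets of positive integers. Comparing the linear factors gives

$$
\tilde\rho(x)=\rho^{\tilde{\mathcal F}}_{\tilde a,\tilde b,\tilde N}(x+k_4),
$$

and the number (2) equals $g(\tilde{\mathcal F})+1$. Also $\deg p_n=n$, so $\Omega(n)\ne0$ gives $\deg q_n=n$. Thus part (2) follows from part (1) and Theorem A.

The weight $\tilde\rho$ is nonzero exactly at the integers from $-k_4$ to $N+k_3$, other than $N+f$ for $f\in F_3$ and $f-k_4$ for $f\in F_4$. The factors indexed by $F_1$ and $F_2$ do not vanish there, because $\tilde a$ and $\tilde b$ are not negative integers. So the support has exactly $\nu+1$ points.

The bilinear form of $\tilde\rho$ is therefore nondegenerate on polynomials of degree at most $\nu$, and any orthogonal basis of that space has nonzero norms. It remains only to prove

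$$
\sum_{x\in\mathbb Z}\tilde\rho(x)\,q_n(x)\,v(x)=0\qquad\text{whenever }\deg v<n. \tag{7}
$$

The left side is continuous in $(a,b)$. So **we may assume that $a,b,a+b\notin\mathbb Z$.**

From now on, $\sum_x$ denotes a sum over $\mathbb Z$, with removable singularities of the summand filled in. Every such sum below has finitely many nonzero terms.

### 3.1. Classical formulas

We use the following facts from [9, §§1.5, 9.5, 9.6]. The first three amount to rational identities in the parameters, so they need no restriction such as $n\le N$.

*The Hahn equation.* With $H=B\Delta-D\nabla$,

$$
Hp_n=n(n+a+b+1)\,p_n. \tag{8}
$$

*The Rodrigues formula.* With $w_n=w_{a+n,b+n,N-n}$,

$$
w\,p_n=\frac{\kappa_n}{n!}\,\nabla^nw_n,\qquad \kappa_n=\frac{(a+b+1)_n}{(a+1)_n\,(a+b+N+2)_n}. \tag{9}
$$

Summation by parts then gives $\sum_x w\,p_n\,v=0$ for $\deg v<n$.

*The dual Hahn recurrence.* Writing $Z_u=Z_{i,u}(n)$,

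$$
\begin{aligned}
(n+1)(n+a+b)Z_u={}&(u+\alpha_i)(u+\beta_i)(Z_{u+1}-Z_u)\\
&+u(u+\alpha_i+\beta_i+a+b-2)(Z_{u-1}-Z_u).
\end{aligned} \tag{10}
$$

*The Chu–Vandermonde and Pfaff–Saalschütz sums.*

$$
{}_2F_1(-k,s;\,c;\,1)=\frac{(c-s)_k}{(c)_k},
$$

$$
{}_3F_2(-k,s,t;\ c,\,1+s+t-c-k;\ 1)=\frac{(c-s)_k(c-t)_k}{(c)_k(c-s-t)_k}.
$$

We also use Chu–Vandermonde in the following form, where $z_3,z_4\in\mathbb Z$ and $z_1,z_2,z_1+z_2\notin\mathbb Z$:

$$
\sum_x\frac{\Gamma(z_1-x)\Gamma(z_2+x)}{\Gamma(z_3-x)\Gamma(z_4+x)}
=\frac{\Gamma(z_1-z_3+1)\,\Gamma(z_2-z_4+1)\,\Gamma(z_1+z_2)}{\Gamma(z_1+z_2-z_3-z_4+2)\,\Gamma(z_3+z_4-1)}. \tag{11}
$$

Both sides vanish if $z_3+z_4\le1$.

### 3.2. The rows of the determinant are Cauchy transforms

Call the points $y_{i,u}$ of the table, for $u\ge0$, *nodes*. They are distinct and form four rays. The function $w$ vanishes at every integer node. So for each node $y$, the function $w(x)/(x-y)$ is regular on $\mathbb Z$, and we can define

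$$
\ell_y(p)=\sum_x\frac{w(x)}{x-y}\,p(x).
$$

Define $E_i(n)$ for all $n\in\mathbb Z$ by $E_i(-1)=1$ and $E_i(n)=\varepsilon_i(n)E_i(n-1)$. Note that $E_3=1$ and $E_2=E_1E_4$. Define functions $\psi_n$ on the nodes by

$$
\psi_n(y_{i,u})=E_i(n)\,Z_{i,u}(n).
$$

**Lemma 3.**

(a) *There is a constant $K$ such that $\ell_y(p_n)=(-1)^{n+1}K\,\psi_n(y)$ for all $n\ge0$ and all nodes $y$.*

(b) *For $n<0$, the function $\psi_n$ is the restriction of a polynomial of degree at most $-n-1$.*

*Proof.* Consider the following equation for a function $\phi$ on the nodes:

$$
\begin{aligned}
(n+1)(n+a+b)\,\phi(y)={}&B(y-1)\big(\phi(y-1)-\phi(y)\big)\\
&+D(y+1)\big(\phi(y+1)-\phi(y)\big).
\end{aligned} \tag{12}
$$

Here $B(y-1)=(y+a)(y-N-1)$ and $D(y+1)=(y+1)(y-N-b)$. So at each endpoint $y_{i,0}$, the term that leaves the ray has coefficient zero.

Substituting $y=y_{i,u}$ turns (12) into (10). Since $(u+\alpha_i)(u+\beta_i)\ne0$, every solution satisfies

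$$
\phi(y_{i,u})=\phi(y_{i,0})\,Z_{i,u}(n).
$$

In each part it therefore suffices to exhibit a solution of (12) and compute its four endpoint values.

(a) Let $R_y(x)=1/(x-y)$. Then

$$
(H+a+b)R_y=B(y-1)\,(R_{y-1}-R_y)+D(y+1)\,(R_{y+1}-R_y).
$$

Indeed, both sides vanish at infinity, and their residues agree because

$$
B(y)+D(y)=B(y-1)+D(y+1)+a+b.
$$

By (3) and shifts of $x$, we have $\sum_x wR_y\,Hp_n=\sum_x w\,(HR_y)\,p_n$. Together with (8), this shows that $y\mapsto\ell_y(p_n)$ solves (12).

For the endpoint values, use (9) and the identity $\sum_j(-1)^j\binom nj\frac1{z+j}=\frac{n!}{(z)_{n+1}}$. They give

$$
\ell_y(p_n)=\frac{\kappa_n}{n!}\sum_{j=0}^n(-1)^j\binom nj\sum_x\frac{w_n(x)}{x+j-y}
=\kappa_n\sum_x\frac{w_n(x)}{(x-y)_{n+1}} .
$$

Each summand is regular on $\mathbb Z$, since $w_n$ vanishes at the integers $x<0$ and $x>N-n$.

The function $w_n$ is the summand of (11) with

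$$
(z_1,z_2,z_3,z_4)=(N+b+1,\ a+n+1,\ N+1-n,\ 1).
$$

Dividing it by $(x-y_{i,0})_{n+1}$ changes only $z_i$. It lowers $z_i$ by $n+1$ if $i=1,2$, and raises it by $n+1$ if $i=3,4$. For odd $i$ it also introduces the sign $(-1)^{n+1}$. So (11) gives

$$
\ell_{y_{i,0}}(p_n)=\frac{\kappa_n\,X_i\,X_i'}{\Gamma(a+b+n+1)},
$$

where

$$
X_1=X_3=(-1)^{n+1}\Gamma(a+n+1)\Gamma(b),\qquad X_2=X_4=\Gamma(a)\Gamma(b+n+1),
$$

$$
X_1'=X_2'=\frac{\Gamma(a+b+N+1)}{\Gamma(N+1-n)},\qquad X_3'=X_4'=\frac{\Gamma(a+b+N+n+2)}{\Gamma(N+2)}.
$$

For $i=3$ the value is $(-1)^{n+1}K$, with

$$
K=\frac{\Gamma(a+1)\,\Gamma(b)\,(a+b+1)_{N+1}}{(N+1)!}.
$$

Moreover $X_1'/X_3'=E_1(n)$ and $X_4/X_3=E_4(n)$. Hence the value at $y_{i,0}$ is $(-1)^{n+1}KE_i(n)$ for every $i$, as required.

(b) Write $n=-1-k$ and consider

$$
P(y)={}_3F_2(-k,\ k+1-a-b,\ N+1-y;\ 1-b,\ N+2;\ 1).
$$

This is a polynomial in $y$ of degree at most $k$, and $P(y_{3,u})=Z_{3,u}(n)$. So it satisfies (12) on the third ray, and therefore identically.

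Clearly $P(N+1)=1$. Chu–Vandermonde gives

$$
P(N+b)=\frac{(a+b+N+1-k)_k}{(N+2)_k}=E_1(n),\qquad P(-1)=\frac{(a-k)_k}{(1-b)_k}=E_4(n).
$$

Pfaff–Saalschütz gives

$$
P(-a)=\frac{(a+b+N+1-k)_k\,(1-a)_k}{(N+2)_k\,(b-k)_k}=E_1(n)E_4(n)=E_2(n).
$$

Thus $P=\psi_n$ on all four rays. ∎

### 3.3. Orthogonality

Let $Y=\{y_{i,u}:1\le i\le4,\ u\in U_i\}$ and $G(x)=\prod_{y\in Y}(x-y)$, so that $\deg G=m$. From $\Gamma(z+1)=z\Gamma(z)$,

$$
w_{\tilde a,\tilde b,\tilde N}(x+k_4)=\pm\, w(x)\Big/\prod_{i=1}^4\prod_{u=0}^{k_i-1}(x-y_{i,u}).
$$

The linear factors in the definition of $\tilde\rho$ cancel exactly the factors with $u\notin U_i$. Hence, on $\mathbb Z$,

$$
\tilde\rho=\pm\tilde N!\;w/G .
$$

Expanding (1) along its first row gives $q_n=\sum_{j=0}^m\omega_j\,p_{n-j}$, where the $\omega_j$ are the minors of that row. Now replace the first row by $E_i(n-m)$ times row $(i,u)$. The resulting determinant is zero, so

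$$
\sum_{j=0}^m(-1)^j\omega_j\,\psi_{n-j}(y)=0\qquad(y\in Y).
$$

Since $p_{n-j}=0$ for $j>n$, Lemma 3(a) now gives

$$
\ell_y(q_n)=(-1)^nK\sum_{n<j\le m}(-1)^j\omega_j\,\psi_{n-j}(y)\qquad(y\in Y).
$$

By Lemma 3(b), the right side is a polynomial $\tau(y)$. It is zero if $n\ge m$, and has degree at most $m-n-1$ otherwise.

Let $\deg v<n$ and expand in partial fractions:

$$
\frac{v(x)}{G(x)}=Q(x)+\sum_{y\in Y}\frac{v(y)}{G'(y)}\,\frac1{x-y},\qquad \deg Q<n-m.
$$

Then

$$
\sum_x\frac{w}{G}\,q_n\,v=\sum_x w\,q_n\,Q+\sum_{y\in Y}\frac{v(y)\,\tau(y)}{G'(y)} .
$$

The first sum on the right vanishes because $q_n$ is a combination of $p_{n-m},\dots,p_n$. The second is the sum of the residues of $v\tau/G$, which vanishes because $\deg(v\tau)\le m-2$. This proves (7), and with it Theorem B. ∎
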